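# A short proof of the equality of Hölder exponents for Gibbs distribution functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaart and Jaerisch proved that the pointwise Hölder exponents defined with and without a polynomial correction coincide for the distribution function of a Gibbs measure on a self-conformal subset of the line, provided the potential is not cohomologous to the geometric potential. We give a short, self-contained proof of the full theorem, using only the Gibbs inequality, bounded distortion and the mean value theorem. The argument also excludes finite nonzero one-sided Hölder derivatives of every positive real order.

## 1. Introduction

### Setting and statement

The setting is that of [AJ]. Let $X\subset\mathbb R$ be a compact interval of positive length, and let $I$ be a finite set with at least two elements. Let $f_i:X\to X$, $i\in I$, be $C^{1+\epsilon}$ maps with $0<|f_i'|<1$. We assume the *open set condition*: the intervals $f_i(X)$ have pairwise disjoint interiors. These intervals may touch, and the maps may reverse orientation.

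For a word $w=w_1\dots w_n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $X_w=f_w(X)$. The empty word gives $X$ itself. We write $|X_w|$ for the length of $X_w$, and $[w]\subset I^{\mathbb N}$ for the set of sequences beginning with $w$. Let $\omega|_n$ be the prefix of length $n$ of $\omega\in I^{\mathbb N}$, let $\sigma$ be the shift, and put $S_ng=\sum_{j=0}^{n-1}g\circ\sigma^j$.

The coding map $\pi$ is defined by $\{\pi(\omega)\}=\bigcap_n X_{\omega|_n}$, and the attractor is $\Lambda=\pi(I^{\mathbb N})$. The *geometric potential* is
$$\varphi(\omega)=\log|f_{\omega_1}'(\pi(\sigma\omega))|.$$

Let $\psi:I^{\mathbb N}\to\mathbb R$ be Hölder continuous with pressure zero, and let $\nu$ be any Gibbs measure for $\psi$, not necessarily invariant. Thus $\nu$ is a Borel probability measure with
$$\nu[\omega|_n]\asymp e^{S_n\psi(\omega)},\tag{1}$$
where $\asymp$ means that the ratio lies between two positive constants independent of $\omega$ and $n$. (In [AJ] the sum is evaluated at a periodic point of the cylinder. This is equivalent, by Hölder continuity.) Put
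$$\mu=\nu\circ\pi^{-1},\qquad F(x)=\mu((-\infty,x]).$$
As in [AJ], $\psi$ is *cohomologous* to $\varphi$ if $\psi-\varphi=\eta-\eta\circ\sigma$ for some bounded function $\eta$. Requiring $\eta$ to be Hölder continuous gives the same notion; see Remark 2.

For $\alpha>0$, write $F\in C^\alpha(x)$ if there are a constant $C$ and a polynomial $P$ of degree less than $\alpha$ such that
$$|F(x+h)-P(h)|\le C|h|^\alpha\quad\text{for all $h$ in a neighbourhood of }0.\tag{2}$$
Write $F\in\tilde C^\alpha(x)$ if (2) holds with $P\equiv F(x)$. The two pointwise Hölder exponents are
$$\alpha_F(x)=\sup\{\alpha>0:F\in C^\alpha(x)\},\qquad \tilde\alpha_F(x)=\sup\{\alpha>0:F\in\tilde C^\alpha(x)\}.$$

**Theorem** (Allaart–Jaerisch [AJ, Theorem 3.1]). *If $\psi$ is not cohomologous to $\varphi$, then $\alpha_F(x)=\tilde\alpha_F(x)$ for every $x\in\mathbb R$.*

We deduce the theorem from the following statement.

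**Proposition.** *Suppose that, for some $x\in\mathbb R$ and some real numbers $\gamma>0$ and $a\neq0$,*
$$F(x+h)-F(x)=ah^\gamma+o(h^\gamma)\qquad\text{as }h\downarrow0.\tag{3}$$
*Then $\psi$ is cohomologous to $\varphi$.*

### Previous work

Allaart [A1, A2] proved the equality of the two exponents for classes of self-affine functions, including distribution functions of self-similar measures. The divided-difference method of [A2] depends on exact self-similarity.

The only proof of the general theorem that I know is the one in [AJ]. Its core, Proposition 3.8 there, excludes a finite nonzero two-sided limit of $(F(y)-F(x))/(y-x)^k$ for positive integers $k$. It uses:

1. a classification of the codings of adjacent cylinders according to the orientations of the maps, followed by a combinatorial separation lemma (Lemmas 3.4 and 3.6);
2. a lemma on ratios of periodic Birkhoff sums (Lemma 3.7), which rests on the Pesin–Weiss dichotomy for multifractal spectra [PW];
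3. separate arguments for even $k$, for $k=1$ and for odd $k\ge3$, with a diagonal subsequence and a second limit comparing exponential growth rates.

For conjugacies between expanding maps, it is a classical principle that a nonzero derivative at one point forces global regularity. The principle goes back to Sullivan and de Faria; see [dF] and the account in [FP]. For Cui's version and for interval maps, see [JKPS]. The case $\gamma=1$ of the Proposition is of this type.

### What is new

The contribution is a proof that needs none of items 1–3 and quotes no result in their place. From [AJ] we keep two ideas: looking at the first nonconstant term of $P$, and appending a fixed word to a long one. Two changes remove the rest of the work.

- **We use cylinders beside $x$, instead of cylinders containing $x$.** We choose their length comparable to their distance from $x$, as in a Whitney decomposition. All their subcylinders are then automatically separated from $x$.
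- **We divide the mass of a cylinder by its length, instead of the $k$-th power of its length.** On our cylinders the derivative of $h^\gamma$ is constant up to a bounded factor, so all exponents can be treated like $\gamma=1$. This bounds the Birkhoff sums of $\psi-\varphi$ directly.

The Proposition is also stronger than [AJ, Proposition 3.8], since the limit is one-sided and the exponent need not be an integer.

## 2. The standard cylinder estimates

Put $g=\psi-\varphi$. For a word $w$ with $X_w=[s,t]$, let
$$D(w)=\frac{F(t)-F(s)}{t-s}$$
be the slope of $F$ across $X_w$. The following estimates are standard. We prove them for completeness.

**Lemma.** *There are constants $\rho,K>0$ such that, for all words $w$, letters $i$, sequences $\omega$ and integers $n\ge0$,*
$$|X_{wi}|\ge\rho\,|X_w|,\tag{4}$$
$$|\log D(\omega|_n)-S_ng(\omega)|\le K.\tag{5}$$

*Proof.* Let $\lambda=\max_i\max_X|f_i'|<1$, and let $H$ be a common $\epsilon$-Hölder constant of the functions $\log|f_i'|$. By the chain rule, the oscillation of $\log|f_w'|$ on $X$ is at most $H\sum_{j\ge0}(\lambda^j|X|)^\epsilon<\infty$, and $S_n\varphi(\omega)=\log|f_{\omega|_n}'(\pi(\sigma^n\omega))|$. The mean value theorem therefore gives
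$$|X_{\omega|_n}|\asymp e^{S_n\varphi(\omega)}.\tag{6}$$
Since $\varphi$ is bounded, (4) follows.

In the same way, (1) gives $\nu[wi]\ge c\,\nu[w]$ for some $c>0$. As there are at least two letters, also $\nu[wi]\le(1-c)\nu[w]$, so $\nu$ has no atoms. The intervals $X_w$ of any one level have disjoint interiors, so each point has at most two codings. Hence $\mu$ has no atoms either. Since
$$\pi^{-1}(\operatorname{int}X_w)\subset[w]\subset\pi^{-1}(X_w),$$
the increment of $F$ across $X_w$ equals $\nu[w]$. Dividing (1) by (6) gives (5). ∎

## 3. The proof

*Proof of the Proposition.* Since $F$ is nondecreasing, $a>0$. By (3), every interval $(x,x+h]$ has positive measure. So there are points $x+r_j\in\Lambda$ with $0<r_j<|X|$ and $r_j\to0$. Choose a coding of $x+r_j$, and let $u_j$ be its shortest prefix with $|X_{u_j}|\le r_j/2$. Then
$$X_{u_j}\subset[x+r_j/2,\ x+3r_j/2],\qquad |X_{u_j}|\ge\rho r_j/2,\tag{7}$$
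where the inequality follows from minimality and (4).

Fix $\omega\in I^{\mathbb N}$ and $n\ge0$, and put $w=\omega|_n$. Write $X_{u_jw}=[x+p_j,\ x+q_j]$. By (7) and (4), both $p_j$ and $q_j$ lie in $[r_j/2,3r_j/2]$, and $q_j-p_j\ge\rho^{n+1}r_j/2$. As $j\to\infty$ with $w$ fixed, (3) and the mean value theorem give
$$D(u_jw)=\frac{aq_j^\gamma-ap_j^\gamma+o(r_j^\gamma)}{q_j-p_j}
=a\gamma\,r_j^{\gamma-1}\big(\xi_j^{\gamma-1}+o(1)\big)\tag{8}$$
for some $\xi_j\in[1/2,3/2]$. The same formula holds for the empty word, with possibly different $\xi_j\in[1/2,3/2]$. Dividing the two formulas, we get
$$\limsup_{j\to\infty}\big|\log D(u_jw)-\log D(u_j)\big|\le|\gamma-1|\log3.$$

Now apply (5) to the two prefixes $u_jw$ and $u_j$ of the sequence $u_j\omega$, and subtract. This shows that $\log D(u_jw)-\log D(u_j)$ is within $2K$ of $S_ng(\omega)$ for every $j$. Hence
$$|S_ng(\omega)|\le 2K+|\gamma-1|\log3.\tag{9}$$
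The rate of convergence in (8) may depend on $w$, but the bound (9) is independent of $n$ and $\omega$.

Therefore $\eta=\limsup_{n\to\infty}S_ng$ is a bounded function. Taking upper limits in $S_{n+1}g=g+(S_ng)\circ\sigma$ gives $\eta=g+\eta\circ\sigma$, that is, $\psi-\varphi=\eta-\eta\circ\sigma$. ∎

The last step is the classical passage from bounded Birkhoff sums to a coboundary; compare [GH].

*Proof of the Theorem.* Suppose (2) holds with $\deg P<\alpha$. Taking $h=0$ gives $P(0)=F(x)$. If $P$ is not constant, let $ah^k$ be its nonzero term of lowest positive degree. Since $k<\alpha$, (2) gives
$$F(x+h)-F(x)=ah^k+o(h^k).$$
By the Proposition, $\psi$ is cohomologous to $\varphi$, contrary to the hypothesis. So $P\equiv F(x)$.

Thus $F\in C^\alpha(x)$ implies $F\in\tilde C^\alpha(x)$. The converse is immediate from the definitions, and hence $\alpha_F(x)=\tilde\alpha_F(x)$. ∎

## 4. Two remarks

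Neither remark is needed for the proof above.

**Remark 1 (one-sided Hölder derivatives).** Hypothesis (3) also forces $\gamma=1$. Indeed, (5) and (9) show that the slopes $D(u_j)$ are bounded away from $0$ and $\infty$, while (8) shows that they are comparable to $r_j^{\gamma-1}$. Conjugating the system by $t\mapsto-t$ leaves $\varphi$, $\psi$ and $\nu$ unchanged and replaces $F(t)$ by $1-F(-t)$, so the same conclusions hold from the left. Consequently, unless $\gamma=1$ and $\psi$ is cohomologous to $\varphi$, there is no point $x$ at which either of
$$\frac{\mu([x,x+h])}{h^\gamma},\qquad\frac{\mu([x-h,x])}{h^\gamma}$$
has a positive finite limit as $h\downarrow0$.

**Remark 2 (regularity of $\eta$).** Some authors require $\eta$ to be continuous or Hölder continuous in the definition of cohomology. It is well known that this makes no difference. Here is a direct argument, using the standard subaction from ergodic optimization.

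The function $g$ is Hölder continuous. If $g=\eta-\eta\circ\sigma$ with $\eta$ bounded, then the sums $S_ng$ are uniformly bounded, so
$$V(\omega)=\sup_{n\ge0}\ \max_{w\in I^n}S_ng(w\omega)$$
is bounded. Summing a geometric series shows that the functions $\omega\mapsto S_ng(w\omega)$, $w\in I^n$, have a common Hölder exponent and constant. Thus $V$ is Hölder continuous.

The definition of $V$ gives $V\circ\sigma\ge V+g$. Hence $V\circ\sigma-V-g$ is a nonnegative continuous function with bounded Birkhoff sums. It vanishes at every periodic point, and therefore everywhere, since periodic points are dense. So $\eta$ can be replaced by the Hölder continuous function $-V$.
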